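\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newcommand{\BigO}{\mathrm{O}}
\newcommand{\BigOmega}{\mathrm{\Omega}}
\newcommand{\littleo}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand\framedpar[1]{\begin{center}\framebox{~\begin{minipage}
{0.92\textwidth}\vspace{1mm}#1\vspace{1mm}
\end{minipage}~}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Binary search against $k$ lies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A 1980 theorem of Rivest, Meyer, Kleitman, Winklmann, and Spencer says that
an unknown integer between $1$ and $n$ can be found with
$\log_2 n+k\log_2\log_2 n+\BigO(k\log k)$ comparisons if up to $k$ answers
are false. This is the R\'enyi--Ulam liar game with comparison questions.
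We determine its value for all $n$ and $k$, up to an additive constant that
depends on neither of them. There is a transition at
$k\approx 0.644\log_2 n$. Below it, Berlekamp's volume bound is tight.
Above it, the value is $3k+\log_\varphi n+\BigO(1)$, where $\varphi$ is the
golden ratio, and Berlekamp's lower bounds fall short by
$\BigOmega(\log\log n)$.
\end{abstract}

\section{Introduction}

An oracle holds an integer $x^*\in\{1,2,\ldots,n\}$, and we want to find it.
We may ask questions of the form ``is $x^*\le a$?'', choosing each of them
after hearing the earlier answers. At most $k$ answers in total are false,
and $k$ is known to us. A question may be repeated, and then every false
answer to it is counted separately. Let $C(n,k)$ be the smallest number of
questions that suffices in the worst case.

This is the \emph{R\'enyi--Ulam liar game} with comparisons. Hoffmann,
Matou\v{s}ek, Okamoto, and Zumstein~\cite{HMOZ}, in their work on finding the
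minimum and the maximum, single it out as the prototype of searching against
lies, and as a problem far from a complete solution. Clearly
$C(n,0)=\lceil\log_2 n\rceil$ and $C(2,k)=2k+1$. Rivest, Meyer, Kleitman,
Winklmann, and Spencer~\cite{RMKWS} solved the continuous version of the
game, and for the discrete one they obtained
$\log_2 n+k\log_2\log_2 n+\BigO(k\log k)$.

We determine $C(n,k)$ up to an absolute constant. For $d\ge1$ put
\[
p(d,k):=\sum_{j=0}^{k}\frac{d}{d+3j}\binom{d+3j}{j}2^{-d-3j},
\]
and let $d(n,k)$ be the least positive integer $d$ with $n\,p(d,k)\le 1$.

\begin{theorem}\label{thm:1}
For all $n\ge3$ and $k\ge0$,\footnote{The constants in $\BigO(.)$ and
$\BigOmega(.)$ are absolute unless a subscript says otherwise.}
\[
C(n,k)=3k+d(n,k)+\BigO(1).
\]
\end{theorem}

To our knowledge, no earlier estimate of $C(n,k)$ has an error bounded
independently of $n$ and $k$. The constant that comes out of our proof is
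large.

\heading{Lower bounds. }
Two classical bounds of Berlekamp~\cite{Berlekamp} hold even if arbitrary
yes-no questions are allowed. The \emph{volume bound} is
\[
C(n,k)\ge V(n,k):=\min\Bigl\{N: n\sum_{j\le k}\tbinom Nj\le 2^N\Bigr\}.
\]
The \emph{translation bound} says that for $n\ge3$, each additional lie costs
at least three more yes-no questions. Together they give
\[
C(n,k)\ge B(n,k):=\max_{0\le j\le k}\bigl(V(n,j)+3(k-j)\bigr).
\]
The lower bound in Theorem~\ref{thm:1} is stronger than this, as the
following consequence of the theorem shows. Let $\varphi:=(1+\sqrt5)/2$ and
$k_0:=(\log_\varphi n)/\sqrt5\approx0.644\log_2 n$.

\begin{proposition}\label{p:regimes}
Let $n\ge3$.
\begin{enumerate}
\item[\rm(i)] If $\eta>0$ and $k\le(1-\eta)k_0$, then
$C(n,k)=V(n,k)+\BigO_\eta(1)$.
\item[\rm(ii)] If $k\ge k_0$, then $C(n,k)=3k+\log_\varphi n+\BigO(1)$, and
\[
C(n,k)\ge B(n,k)+\tfrac12\log_\varphi\ln n-\BigO(1).
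\]
\end{enumerate}
\end{proposition}

In particular, for all $k\le0.64\log_2 n$, arbitrary yes-no questions save
only a bounded number of questions over comparisons.

\heading{Related work. }
The comparison game with one lie was studied by Spencer~\cite{Spencer84}.
With arbitrary questions, he solved the game exactly for fixed $k$ and large
$n$~\cite{Spencer92}. Further strategies for a fixed number of lies are due
to Muthukrishnan~\cite{Muthu} and Aigner~\cite{Aigner96}, and questions
about unions of a few intervals are treated by Cicalese and Rossi~\cite{CR}.
Dhagat, G\'acs, and Winkler~\cite{DGW} considered comparisons against a
constant fraction of lies, and Dagan, Filmus, Kane, and Moran~\cite{DFKM}
considered an $x^*$ drawn from a known distribution.

With arbitrary questions, the game is equivalent to binary coding with
feedback. For $k$ proportional to $\log n$, its leading term was found by
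Berlekamp~\cite{Berlekamp} and Zigangirov~\cite{Zig}. The schemes of
Schalkwijk~\cite{Schalkwijk} and Zigangirov descend from Horstein's bisection
method~\cite{Horstein}, which is based on comparisons. We therefore claim no
novelty for the leading term, nor for the upper bound
$3k+\log_\varphi n+\BigO(1)$, which is of the kind given by the
constructions of Berlekamp and Schalkwijk. Our contribution is the bounded
error over the whole range, for which we need both a new algorithm and a new
lower bound.

We borrow two ideas. Weighting a candidate by a probability under random
answers goes back to \cite{Berlekamp,RMKWS,Spencer92}. The ladder in
Section~\ref{s:generic} cancels answers against each other in the spirit of
Schalkwijk's scheme and of the rubber method of Ahlswede, Deppe, and
Lebedev~\cite{ADL}. More history can be found in the surveys
\cite{Pelc,Deppe}.

\section{A generic algorithm}\label{s:generic}

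A \emph{position} consists of an integer $m$ and a set of integers, the
\emph{candidates}, each with an integer \emph{reserve} $r\ge0$. We think of
$m$ as the number of questions left, although we let it become negative, and
of $r$ as the number of lies left if that candidate is $x^*$. An answer
decreases $m$ by one, and it decreases by one the reserve of every candidate
that disagrees with it. A candidate whose reserve becomes negative is
deleted. In the \emph{initial position with $N$ questions} we have $m=N$,
and the candidates $1,\ldots,n$ have reserve $k$.

The \emph{height} of a candidate is $z:=3r-m$. It changes by $+1$ if the
candidate agrees with an answer, and by $-2$ if it disagrees. The
\emph{weight} $f$ of the candidate is $1$ if $z\ge0$. For $z<0$, it is the
probability that a random walk with equally likely steps $+1$ and $-2$,
started at $z$, reaches $0$ having made at most $r$ downward steps. Note that
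such a walk takes at most $-z+3r=m$ steps. Deleted candidates have weight~$0$.

\begin{lemma}[Weights]\label{l:weights}
A candidate of height $z<0$ and reserve $r$ has weight $f=p(-z,r)$, and
$2^z\le f\le\varphi^z$. Let $M>0$ be the total weight of a set of candidates
of negative height, and let $M^+$ and $M^-$ be their total weight after they
all agree, and after they all disagree, with an answer. Then, for
$0<\kappa<1$,
\begin{gather}
M^++M^-=2M,\qquad M^-\le\varphi^{-2}M,\qquad M^+\ge\varphi M,\label{e:mart}\\
(M^+)^\kappa+(M^-)^\kappa\le(\varphi^\kappa+\varphi^{-2\kappa})M^\kappa,
\label{e:concave}\\
M^+\ln(M^+/M)+M^-\ln(M^-/M)\ge M/3.\label{e:entropy}
\end{gather}
In particular, $p(d+1,k)\le p(d,k)/\varphi$.
\end{lemma}

\begin{proof}
There are $\binom{d+3j}{j}$ step sequences with sum $d$ and $j$ downward
steps. By the cycle lemma~\cite{DM}, a fraction $d/(d+3j)$ of them reach $d$
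for the first time at their last step. This gives $f=p(-z,r)$, and the term
$j=0$ equals $2^z$.

The probability $y$ that the walk ever rises by $1$ satisfies $y=(1+y^3)/2$.
The drift is negative, so $y<1$, and thus $y=1/\varphi$. Hence the walk ever
rises by $d$ with probability $\varphi^{-d}$, and $f\le\varphi^z$.

It is enough to check (\ref{e:mart}) for one candidate. The equality follows
by conditioning on the first step. A walk from $z-2$ to $0$ has to pass
through $z$, which gives the first inequality. The second follows because
$2-\varphi^{-2}=\varphi$. So $M^\pm=(1\pm a)M$ with $1/\varphi\le a\le1$. Now
(\ref{e:concave}) follows by concavity, and (\ref{e:entropy}) follows from
$(1+a)\ln(1+a)+(1-a)\ln(1-a)\ge a^2$.
\end{proof}

We will try to keep all heights but one below a constant. The difficulty is
that a candidate $x$ sitting where we would like to cut must go to one side
or the other, and the oracle can then favor that side. We need a move after
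which $x$ has gone down, whatever the oracle does.

Given a position and a candidate $x$, we write $[a,b,c]_x$ for the position
in which the heights of the candidates smaller than $x$, of $x$ itself, and
of the candidates larger than $x$ have changed by $a$, $b$, and $c$,
respectively. We use six such positions:
\begin{itemize}
\item $[1,1,-2]_x$ and $[-2,-2,1]_x$ are the outcomes of ``is $x^*\le x$?''.
\item $[-2,1,1]_x$ and $[1,-2,-2]_x$ are the outcomes of ``is $x^*\ge x$?''.
\item $[2,-1,-4]_x$ results from the two answers $x^*\le x$ and $x^*<x$, and
$[-4,-1,2]_x$ results from the two answers $x^*\ge x$ and $x^*>x$.
\end{itemize}

The algorithm maintains a \emph{recorded} position, which does not reflect
all the answers received.

\framedpar{
\begin{center}\bf The ladder at $x$\end{center}
\begin{enumerate}
\item Set $i:=0$.
\item While $i\ge0$, ask ``is $x^*\le x$?'' if $i$ is even and
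``is $x^*\ge x$?'' if $i$ is odd. Add $1$ to $i$ after a yes, and subtract
$2$ after a no.
\item If $i=-2$, replace the recorded position by $[-2,-2,1]_x$.
If $i=-1$, replace it by $[2,-1,-4]_x$.
\end{enumerate}
}

Exchanging left and right gives the \emph{mirrored ladder}, whose outcomes
are $[1,-2,-2]_x$ and $[-4,-1,2]_x$. A \emph{move} is a ladder, a mirrored
ladder, or a single question whose answer is recorded. Thus every move has
two possible outcomes. A ladder need not terminate, but this does no harm.

Suppose that some positions are declared \emph{safe}, in such a way that the
following hold for an integer $H\ge0$.
\begin{enumerate}
\item[(S1)] In a safe position, all heights are at most $H$.
\item[(S2)] Every safe position has a move both of whose outcomes are safe.
\end{enumerate}

\framedpar{
\begin{center}\bf The generic algorithm\end{center}
\begin{enumerate}
\item Choose $N$ such that the initial position with $N$ questions is safe,
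and record this position.
\item Keep making moves as in (S2). Stop, possibly in the middle of a ladder,
when $N+H+2$ questions have been asked.
\item Output the number that disagrees with at most $k$ answers.
\end{enumerate}
}

\begin{lemma}[Correctness]\label{l:correct}
When the generic algorithm stops, at most one number disagrees with at most
$k$ answers.
\end{lemma}

\begin{proof}
If a number disagrees with $e$ of the $t$ answers received so far, we call
$3k-N+t-3e$ its \emph{true height}.

Consider a ladder at $x$. We claim that while $i\ge0$, the changes of the
true heights since the start of the ladder (left of $x$, at $x$, and right
of $x$) are coordinatewise at most $U_i$, where
\[
U_{2j}:=(-j,\,2j,\,-j),\qquad U_{2j+1}:=(1-j,\,2j+1,\,-2-j).
\]
Indeed, a yes takes $U_i$ to $U_{i+1}$. A no takes $U_{2j}$ to
$(-2-j,\,2j-2,\,1-j)$, and it takes $U_{2j+1}$ to $(2-j,\,2j-1,\,-4-j)$. For
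$j\ge1$ these vectors are at most $U_{2j-2}$ and $U_{2j-1}$, respectively.
For $j=0$ they are the two recorded outcomes. The mirrored ladder is
symmetric.

So at the end of each move, the true heights are at most the recorded ones.
Also, at least as many questions have been asked as recorded. Together these
facts show that a candidate has at least as many true disagreements as
recorded ones. Hence every deleted candidate disagrees with more than $k$
answers.

By (S1) and the claim, at every moment all undeleted candidates but at most
one have true height at most $H+1$. At time $t=N+H+2$, a number with $e\le k$
has true height at least $H+2$.
\end{proof}

\section{Safe positions: Proof of the upper bound}

We define safety by a potential. A \emph{layout} of a position declares some
candidates \emph{marked} and divides the others into \emph{blocks}, where a
block is a run of consecutive candidates with equal reserves. The blocks and
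the individual marked candidates are called \emph{items}. For an item $I$,
let $z_I$ be its height, and let $L_I$ and $R_I$ be the total weights of the
\emph{unmarked} candidates strictly to the left and strictly to the right
of~$I$.

We fix a sufficiently small constant $\theta>0$, and then a constant
$\eps>0$ that is sufficiently small in terms of $\theta$. Neither depends on
$n$ or $k$. Put
\begin{align*}
v_I&:=\begin{cases}
\eps\, e^{\theta z_I}&\text{if $I$ is a block,}\\
\eps\, e^{\theta z_I}/20&\text{if $I$ is a marked candidate,}
\end{cases}\\
P_I&:=v_I\bigl(1+L_I^{0.1}+R_I^{0.1}+2000\min(L_I,R_I)^{0.9}\bigr).
\end{align*}
The \emph{potential} of the layout is $\Psi:=G+P$, where
\[
G:=\sum_{y\text{ unmarked}}\Bigl(f_y-\frac{f_y^{1+\theta}}{200}\Bigr),
\qquad P:=\sum_I P_I,
\]
and $f_y$ is the weight of $y$. The potential is nondecreasing in all
weights and heights, and deleting candidates does not increase it. A position
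is \emph{safe} if it has a layout with $\Psi\le\frac14$. In such a layout the
unmarked candidates have total weight at most $0.25/0.995<0.2513$. So they
have negative height, and this is still true after one more answer.

Let us explain the terms. The sum $G$ is essentially the total weight, which
a perfectly balanced cut would preserve. A candidate that is in the way of
such a cut gets marked, and from then on only $P$ controls its height.
Cutting a block creates new items. If the block is heavy, we pay for them
with the concavity of $G$. If it is light and $P$ is small, then any answer
pushes it away from the middle, and the term $\min(L_I,R_I)^{0.9}$ pays.
Finally, $L_I^{0.1}+R_I^{0.1}$ pays for the rise of a marked candidate, until
so little unmarked weight remains that we can afford a ladder.

\begin{lemma}\label{l:pivot}
Let $x$ be a candidate in a safe position, and suppose that neither
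$[1,1,-2]_x$ nor $[-2,1,1]_x$ is safe. Then
\begin{enumerate}
\item[\rm(i)] both $[-2,-2,1]_x$ and $[1,-2,-2]_x$ are safe; and
\item[\rm(ii)] at least one of $[2,-1,-4]_x$ and $[-4,-1,2]_x$ is safe.
\end{enumerate}
\end{lemma}

We first derive the upper bound from the lemma.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:1}]
Condition (S1) holds with $H:=\lceil\theta^{-1}\ln(5/\eps)\rceil$, since
$v_I\le\frac14$ for every item.

For (S2), consider a safe position; we may assume that it has a candidate.
If all candidates disagree with an answer, the potential does not increase.
So if the position in which they all agree is safe too, we ask a question
that puts them all on one side. Otherwise, let $x$ be the smallest candidate
for which $[1,1,-2]_x$ is not safe. Then $[1,-2,-2]_x$ is safe. If
$[-2,1,1]_x$ is safe as well, we ask ``is $x^*\ge x$?''. If it is not, then
by Lemma~\ref{l:pivot} the ladder or the mirrored ladder at $x$ has two safe
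outcomes.

Let $N:=3k+d(n,k)+5$. By Lemma~\ref{l:weights}, the initial position with $N$
questions has total weight at most $\varphi^{-5}<\frac18$. Its layout with a
single block has $\Psi\le\frac18+\eps\le\frac14$. Lemma~\ref{l:correct} gives
$C(n,k)\le 3k+d(n,k)+H+7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pivot}]
Fix a layout with $\Psi=G+P\le\frac14$. The positions $[a,b,c]_x$ inherit it,
with one change: if $x$ is unmarked, we mark it, and the rest of its block
becomes at most two blocks. We use the indices $1$ and $2$ for quantities in
$[1,1,-2]_x$ and $[-2,1,1]_x$. By assumption $\Psi_1,\Psi_2>\frac14$, and so
\begin{equation}\label{e:bad}
\Psi_1+\Psi_2-2\Psi>0.
\end{equation}

Every candidate other than $x$ agrees in exactly one of these two positions.
From (\ref{e:mart}), (\ref{e:entropy}), and the inequality
$u^{1+\theta}\ge u+\theta u\ln u$ we get
\begin{equation}\label{e:G}
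G_1+G_2\le 2G-\frac{\theta}{600}\sum_{y\text{ unmarked}}f_y^{1+\theta}.
\end{equation}
The sum refers to the original layout. It may include $x$, because $x$
contributes nothing to $G_1$ and $G_2$.

Next, let $I$ be an item that does not contain $x$. Then $P_I$ is a positive
combination of terms $e^{\theta z_I}M^\kappa$, where $\kappa\in\{0,0.1,0.9\}$
and $M$ is one of $1$, $L_I$, $R_I$, $\min(L_I,R_I)$. In each case
$M_1+M_2\le2M$. If $I$ agrees in the first position, say, then H\"older's
inequality gives
\begin{align*}
e^{\theta}M_1^\kappa+e^{-2\theta}M_2^\kappa
&\le\bigl(e^{\theta/(1-\kappa)}+e^{-2\theta/(1-\kappa)}\bigr)^{1-\kappa}
(2M)^\kappa\\
&=\bigl(2-\theta+\BigO(\theta^2)\bigr)M^\kappa .
\end{align*}
Therefore
\begin{equation}\label{e:item}
P_{I,1}+P_{I,2}\le\bigl(2-\theta+\BigO(\theta^2)\bigr)P_I.
\end{equation}

\heading{Step 1: $x$ is marked. }
Suppose instead that $x$ lies in a block $K$, of total weight $w$. Let $Q_1$
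and $Q_2$ be the contributions to $P_1$ and $P_2$ of the items that replace
$K$. By (\ref{e:bad})--(\ref{e:item}),
\begin{equation}\label{e:split}
\frac{\theta}{600}\,wf_x^\theta+\frac\theta2(P-P_K)+2P_K<Q_1+Q_2 .
\end{equation}
In each of the two positions, the values $v_I$ of the new items add up to at
most $2.05e^\theta v_K\le2.1v_K$. Since $z_K<0$ and $f_x\ge2^{z_K}$, we have
$v_K\le\eps f_x^\theta$. So $Q_1+Q_2=\BigO(\eps f_x^\theta)$, and
(\ref{e:split}) shows that $w$ and $P$ are $\BigO(\eps/\theta)$. By
(\ref{e:item}), the same holds for $P_1$ and $P_2$. In this step we write
$\littleo(1)$ for quantities that are $\BigO(\eps/\theta)$.

Let $L:=L_K$ and $R:=R_K$. By symmetry we may assume $L\le R$. In the
notation of Lemma~\ref{l:weights}, write $L^\pm=L\pm\Delta_L$ and
$R^\pm=R\pm\Delta_R$. Since $\Psi_1,\Psi_2>\frac14$, both $L^++R^-$ and
$L^-+R^+$ are at least $\frac14-\littleo(1)$. As $L+R<0.2513$, we obtain
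\[
L+R\ge\tfrac14-\littleo(1),\qquad |\Delta_L-\Delta_R|\le0.002 .
\]
By (\ref{e:mart}) we have $\Delta_R\ge R/\varphi$ and
$R^-\le\Delta_R/\varphi$. Hence $L\ge\Delta_L\ge R/\varphi-0.002\ge0.07$, and
\[
L^-+R^-\le L^-+\frac{L-L^-+0.002}{\varphi}
\le(\varphi^{-1}+\varphi^{-4})L+\frac{0.002}{\varphi}\le0.79L .
\]
For every new item $I$, the value $\min(L_I,R_I)$ is at most $R^-+2w$ in the
first position and at most $L^-+2w$ in the second. These two bounds add up to
at most $0.8L$. By concavity, and since $0.4^{0.9}<0.44$,
\begin{align*}
Q_1+Q_2&\le2.1v_K\bigl(6+4000(0.4L)^{0.9}\bigr)
\le v_K\bigl(12.6+3700L^{0.9}\bigr)\\
&\le 4000\,v_KL^{0.9}\le2P_K .
\end{align*}
This contradicts (\ref{e:split}).

\heading{Step 2: Proof of (i). }
Since $x$ is marked, the question ``is $x^*\le x$?'' cuts no block. Every
item, including $x$, agrees in exactly one of its two outcomes. So the
estimates (\ref{e:G}) and (\ref{e:item}) apply to this pair of outcomes and
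to all items, and the two potentials add up to at most $2\Psi\le\frac12$. One
of them is $\Psi_1>\frac14$, and hence $[-2,-2,1]_x$ is safe. By symmetry, so
is $[1,-2,-2]_x$.

\heading{Step 3: The unmarked weight is tiny. }
Put
\[
v:=v_x,\qquad u:=\frac1v\sum_{I\ne x}v_I,\qquad
S:=L_x^{0.1}+R_x^{0.1},\qquad W:=L_x+R_x .
\]
The factor $\varphi^\kappa+\varphi^{-2\kappa}$ in (\ref{e:concave}) is less
than $1.9576$ for $\kappa=0.1$ and less than $1.97$ for $\kappa=0.9$. Thus
\begin{align*}
P_{x,1}+P_{x,2}
&\le e^\theta v\bigl(2+1.9576\,S+1.97\cdot2000\min(L_x,R_x)^{0.9}\bigr)\\
&\le2P_x+v\bigl(2\theta+\BigO(\theta^2)-0.042\,S\bigr).
\end{align*}
We combine this with (\ref{e:bad})--(\ref{e:item}) and with $P_I\ge v_I$, and
we get $0.042\,S<\theta(2-u)+\BigO(\theta^2)(1+u)$. Consequently,
\begin{equation}\label{e:S}
u\le2+\BigO(\theta),\qquad S\le24\,\theta(2-u)+\BigO(\theta^2),
\end{equation}
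and $W\le S^{10}=\BigO(\theta^{10})$. Moreover,
$\frac14<\Psi_1\le2W+\BigO(v)$, and so $v=\BigOmega(1)$.

\heading{Step 4: Proof of (ii). }
We use the indices $3$ and $4$ for $[2,-1,-4]_x$ and $[-4,-1,2]_x$. Every
unmarked candidate agrees twice in one of them and disagrees twice in the
other. Let $M$ be the total weight of a set of unmarked candidates. By
(\ref{e:mart}) we have $M_3+M_4\le4M$. Since $M^{0.1}\le W^{0.1}\le S$,
\[
M_3^{0.1}+M_4^{0.1}\le2(2M)^{0.1}\le2M^{0.1}+0.144\,S .
\]
If the set lies on one side of $x$, then (\ref{e:mart}) gives the better
bound
\[
M_3^{0.1}+M_4^{0.1}\le(4^{0.1}+\varphi^{-0.4})M^{0.1}\le2M^{0.1}.
\]
The better bound applies to both $L_x$ and $R_x$, and to at least one of
$L_I$ and $R_I$ for every other item $I$.

We now add up the contributions to $\Psi_3+\Psi_4-2\Psi$.
\begin{itemize}
\item The terms $v_I\cdot1$ contribute at most
$-2\theta(1+u)v+\BigO(\theta^2v)$, because both $2e^{-\theta}$ and
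$e^{2\theta}+e^{-4\theta}$ are $2-2\theta+\BigO(\theta^2)$.
\item The terms with exponent $0.1$ contribute at most
$0.144\,Suv+\BigO(\theta^2v)$. Here we use that each $v_I$ changes by a
factor $1+\BigO(\theta)$ and that $S=\BigO(\theta)$.
\item The terms with exponent $0.9$ and the sum $G$ contribute at most
$\BigO(W^{0.9}v+W)=\BigO(\theta^2v)$.
\end{itemize}
By (\ref{e:S}) and $0.144\cdot24<3.5$,
\[
\Psi_3+\Psi_4-2\Psi\le\theta v\bigl(-2-2u+3.5\,u(2-u)+\BigO(\theta)\bigr).
\]
The maximum of $-3.5u^2+5u-2$ is $-\frac3{14}$. So the right-hand side is
negative for small $\theta$, and one of $\Psi_3,\Psi_4$ is at most $\frac14$.
\end{proof}

\section{Random answers: Proof of the lower bound}

Call a position with $m\ge0$ \emph{winning} if some strategy asks $m$
comparisons and leaves at most one candidate, whatever the answers are. Every
position reached by such a strategy is winning, and a winning position stays
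winning if we remove some candidates. We want to show that a winning initial
position has bounded total weight.

We let the winning strategy play against independent, uniformly random
answers. Then the height of each candidate performs the random walk from
Section~\ref{s:generic}. Until the height reaches $0$, the weight is a
martingale by (\ref{e:mart}). By (\ref{e:concave}), each answer multiplies
the expected square root of the weight by at most
\begin{equation}\label{e:sqrt}
(\varphi^{1/2}+\varphi^{-1})/2<2^{-0.08}.
\end{equation}
We begin with a rough bound that does not use the form of the questions.

\begin{lemma}\label{l:rough}
A winning position has at most two candidates of nonnegative height. For
every real $D\ge1$, its candidates of weight at least $2^{-D}$ have total
weight at most $100D$.
\end{lemma}

\begin{proof}
The first part is the argument behind the translation bound. Suppose that
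three candidates have $r\ge m/3$. While all three survive, the oracle agrees
with at least two of them. When two survive, it agrees with one that has the
smaller reserve. The sum of $r+1$ over the survivors starts at $m+3$ or more,
and it drops by at most one per question. A second deletion is possible only
when this sum equals $2$. So two candidates survive $m$ questions.

For the second part, let $T:=\lceil20D\rceil$. A candidate of weight
$f\ge2^{-D}$ attains a nonnegative height before being deleted with
probability $f$. By (\ref{e:sqrt}), and since a weight is at most its square
root, the probability that this first happens after more than $T$ questions
is at most $2^{-0.08T}\sqrt f\le f/2$. By the first part, at most $2(T+1)$
candidates attain a nonnegative height up to time $T$. Taking expectations,
we see that the total weight in question is at most $4(T+1)\le100D$.
\end{proof}

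The factor $D$ appears because different candidates may reach height $0$ at
different times. To remove it, we use the fact that a comparison cuts at most
one block. A block that is often left uncut becomes too heavy for some
sequence of answers. Hence, on average, almost all of the weight has to lie
in the block being cut, and we can discard the other blocks.

\begin{lemma}\label{l:bounded}
For real $D\ge1$, let $\mathcal{W}_D$ be the set of winning positions that
can be divided into at most $D$ blocks and in which all weights lie in
$[2^{-D},2^{-D/2}]$. Every position in $\mathcal{W}_D$ has total weight
$\BigO(1)$.
\end{lemma}

\begin{proof}
Let $\mu(D)$ be the supremum of the total weight over $\mathcal{W}_D$, or $1$
if that is larger. By Lemma~\ref{l:rough}, $\mu(D)\le100D$. We will show that
for all $D$ above a suitable constant,
\begin{equation}\label{e:rec}
\mu(D)\le\Bigl(1+\BigO\Bigl(\frac{\ln D}{D}\Bigr)\Bigr)
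\sup_{0.49D\le D'\le0.99D}\mu(D').
\end{equation}
The lemma follows by iteration. Indeed, the values of $D$ decrease
geometrically, and so the sum of the terms $(\ln D)/D$ is bounded.

Take a position in $\mathcal{W}_D$ of total weight $W\ge1$, and fix its
division into blocks. It has at most $100D\,2^D$ candidates. By
Lemma~\ref{l:rough} applied with $2D$, the total weight at any later time is
at most $200D+100D\,2^{-D}\le300D$.

For a block $I$, let $2^{-s_I}$ be the initial weight of each of its members,
and let $w_t(I)$ be their total weight after $t$ answers. Put
$t_I:=\lfloor s_I/2\rfloor$ and $T:=\lfloor D/4\rfloor$, so that $T\le t_I$.
The game lasts for at least $t_I$ questions, since $m\ge-z_I\ge s_I$. An
answer at most doubles a weight. Hence up to time $t_I$, the members of $I$
have weight at most $2^{-s_I/2}<1$, and $w_t(I)$ is a martingale.

Let $E_{t,I}$ be the event that question number $t+1$ separates two members
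of $I$. It is determined by the first $t$ answers, and for a fixed $t$ these
events are disjoint. If $E_{t,I}$ fails, then by (\ref{e:entropy}) the next
answer increases $w_t(I)\ln w_t(I)$ by at least $w_t(I)/6$ in expectation. If
$E_{t,I}$ holds, the expected increase is nonnegative by convexity. Since
$\mathbf{E}[w_T(I)\ln w_T(I)]\le w_0(I)\ln(300D)$, we get
\[
\sum_{t=0}^{T-1}\mathbf{E}\bigl[w_t(I)(1-\mathbf{1}_{E_{t,I}})\bigr]
\le6\,w_0(I)\ln\frac{300D}{w_0(I)} .
\]
By Jensen's inequality, the right-hand sides add up over all blocks to at
most $6W\ln(300D^2/W)=\BigO(W\ln D)$. So for some fixed $t<T$,
\begin{equation}\label{e:keep}
\sum_I\mathbf{E}\bigl[w_{t_I}(I)\mathbf{1}_{E_{t,I}}\bigr]
=\sum_I\mathbf{E}\bigl[w_t(I)\mathbf{1}_{E_{t,I}}\bigr]
\ge W\Bigl(1-\BigO\Bigl(\frac{\ln D}{D}\Bigr)\Bigr).
\end{equation}

If $E_{t,I}$ occurs, we stop at time $t_I$, we put $D':=0.99s_I$, and we keep
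only the members of $I$ that have weight at least $2^{-D'}$. They form a
winning position with at most $t_I+1\le D'$ blocks, and their weights are at
most $2^{-s_I/2}\le2^{-D'/2}$. So this position belongs to
$\mathcal{W}_{D'}$, where $0.49D\le D'\le0.99D$. If none of the events
$E_{t,I}$ occurs, we keep nothing.

A weight $f<2^{-D'}$ satisfies $f\le2^{-D'/2}\sqrt f$. Thus, by
(\ref{e:sqrt}), the expected total weight of the members of $I$ that are
lighter than $2^{-D'}$ at time $t_I$ is at most
\[
|I|\,2^{-D'/2}\,2^{-0.08t_I}\,2^{-s_I/2}
=w_0(I)\,2^{0.005s_I-0.08t_I}=\BigO(w_0(I)/D).
\]
Together with (\ref{e:keep}), this shows that the expected weight we keep is
at least $W(1-\BigO((\ln D)/D))$. The weight we keep never exceeds the
supremum in (\ref{e:rec}), and (\ref{e:rec}) follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:1}]
The initial position with $C(n,k)$ questions is winning. Since $n\ge3$,
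Lemma~\ref{l:rough} shows that $d:=C(n,k)-3k$ is positive. The position is a
single block of $n$ candidates of weight $p(d,k)=:2^{-D}$. By
Lemma~\ref{l:bounded}, or by Lemma~\ref{l:rough} if $D<1$, we have
$n\,p(d,k)=\BigO(1)$. Since $p(d+j,k)\le\varphi^{-j}p(d,k)$, it follows that
$d(n,k)\le d+\BigO(1)$.
\end{proof}

\section{Concluding remarks}

The threshold $k_0$ has a simple meaning. A walk conditioned to rise by $d$
typically makes $d/\sqrt5$ downward steps on the way. If $k$ is well below
this number, then the last few terms dominate the sum $p(d,k)$, and we recover
the volume bound. If $k$ is above it, then the limit on downward steps hardly
matters. Here are the details.

\begin{proof}[Proof of Proposition~\ref{p:regimes}]
Let $\tau_0:=\varphi^{-2}/2$, so that $1-\tau_0=\varphi/2$. For a given $d$,
put $b_j:=\binom{d+3j}{j}2^{-d-3j}$.

(i) We may assume that $k\ge1$ and that $n$ is large in terms of $\eta$. Let
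$N:=V(n,k)$ and $\tau:=k/N<\frac12$, and let $h$ be the binary entropy
function. The standard estimate $\binom Nk\ge2^{Nh(\tau)}/(N+1)$ gives
\[
\log_2n\le k\,\frac{1-h(\tau)}{\tau}+\log_2(N+1).
\]
The function $(1-h(\tau))/\tau$ is continuous and decreasing on
$(0,\frac12)$, and its value at $\tau_0$ is
$\sqrt5\log_2\varphi=(\log_2n)/k_0$. If $\tau\ge\tau_0/2$, then
$N=\BigO(\log n)$. It follows that $\tau\le\tau_0-\eta'$ for some $\eta'>0$
depending only on $\eta$.

Let $d:=N-3k\ge0.4N$. For $1\le j\le k$ and $t:=d+3j$ we have $j/t\le\tau$,
and
\[
\frac{b_{j-1}}{b_j}=\frac{8j(t-j)(t-j-1)}{t(t-1)(t-2)}
\le8\tau(1-\tau)^2\bigl(1+\BigO(1/d)\bigr).
\]
This is bounded away from $1$, because $8\tau(1-\tau)^2$ increases on
$[0,\frac13]$ and equals $1$ at $\tau_0$. So
$p(d,k)\le\sum_{j\le k}b_j=\BigO_\eta(b_k)=\BigO_\eta(1/n)$. By
Lemma~\ref{l:weights} and Theorem~\ref{thm:1}, we get
$C(n,k)\le N+\BigO_\eta(1)$. The volume bound gives $C(n,k)\ge N$.

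(ii) Consider the walk that steps down with probability $\tau_0$ instead of
$\frac12$. This change multiplies the probability of every path with sum $d$
by $\varphi^d$. Hence $\varphi^dp(d,k)$ is the probability that the new walk
makes at most $k$ downward steps before it first rises by $d$. The new walk
has positive drift, and the number of these steps is a sum of $d$ independent,
identically distributed variables with mean $\tau_0/(1-3\tau_0)=1/\sqrt5$ and
finite variance. By the central limit theorem,
$p(d,k)=\BigOmega(\varphi^{-d})$ whenever $k\ge d/\sqrt5$, and in particular
for all $d\le\log_\varphi n$. Since $p(d,k)\le\varphi^{-d}$ always holds, we
get $d(n,k)=\log_\varphi n+\BigO(1)$.

In the same way, $\varphi^db_j$ is the probability of exactly $j$ downward
steps among the first $d+3j$ steps of the new walk, and so it is
$\BigO(1/\sqrt d)$. Moreover,
$\sum_{i\le j}\binom{d+3j}{i}\le2\binom{d+3j}{j}$. Hence for a suitable
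$d=\log_\varphi n-\frac12\log_\varphi\ln n+\BigO(1)$ we have $V(n,j)\le d+3j$
for all $j$. Then $B(n,k)\le3k+d$, which proves the last claim.
\end{proof}

The main question left open is the size of the additive constant in
Theorem~\ref{thm:1}. Our upper bound loses about $\theta^{-1}\ln(1/\eps)$
questions, and the proof needs both $\theta$ and $\eps$ to be very small.
Determining $C(n,k)$ to within one or two questions probably calls for a
different potential.

\end{document}
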